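\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{Random instantons as an ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cM}{\mathcal{M}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\oo}{\mathcal{O}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\EE}{\mathbf{E}} \newcommand{\PP}{\mathbf{P}}
\newcommand{\quat}{\mathbb{H}} \newcommand{\db}{\bar\partial}
\newcommand{\tr}{\mathop{\rm tr}\nolimits} \newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits} \newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits} \newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\hdet}{\mathop{\rm det}\nolimits_{\quat}}

\newtheorem{thm}{Theorem} \newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition} \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark} \newtheorem*{rem}{{\bf Remark}}
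\newtheorem*{dfn}{{\bf Definition}}

\begin{document}

\maketitle

\begin{abstract}
We study $SU(r)$ instantons of charge $k$ drawn at random from the $L^2$ volume of their moduli space. On a Ricci-flat K3 surface or a flat 4-torus, we attach to each instanton a random configuration of $n$ points, where $4n$ is the dimension of the moduli space. For a random instanton these points are exactly independent and uniform. We deduce that the curvature density satisfies a large deviation principle whose rate is $r$ times the entropy, and that small instantons carry a negligible part of the charge. We also prove that the curvature equidistributes as $k\to\infty$ on every projective surface with globally generated canonical bundle, for every K\"ahler metric. On an elliptic K3 surface we find the law of the spectral data.
\end{abstract}

\section{Introduction} \label{intro}

Ever since the ADHM construction, one aim of gauge theory has been to describe instantons by simpler data. On an elliptic surface these data are a spectral curve and a line bundle \cite{FMW}, and Jardim and Maciocia \cite{JM} used them to study the hyperk\"ahler moduli spaces of instantons on K3 and abelian surfaces. Spectral data describe the holomorphic bundle. The connection is then supplied by an existence theorem, which does not say where its curvature lies, while gluing theory gives this information only near the boundary of the moduli space. So one is left to ask what a \emph{typical} instanton of large charge looks like. The moduli space has finite $L^2$ volume, and the question therefore has a precise meaning.

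Physicists have long had a candidate answer. An $SU(r)$ instanton of charge $k$ depends on about $4rk$ parameters, and an idea going back to Belavin, Fateev, Schwarz and Tyupkin \cite{BFST} is that it consists of $rk$ particles of charge $1/r$, called instanton quarks. Constituents are visible in calorons \cite{KvB}, and certain sums of moduli space volumes look like partition functions of such particles \cite{HU}. The model is Manton's gas of vortices \cite{Ma}, in which the particles sit at the zeros of the Higgs field. For the 4-torus, Gonz\'alez-Arroyo \cite[Section 4]{GA} proposes that instantons form a dense liquid of $rk$ particles, and asks for a definition of their positions.

In this paper we give a probabilistic definition of the positions and prove this picture for the $L^2$ measure. Sections \ref{integration} and \ref{zero} contain the tools: a divergence theorem on the moduli space, and a local index theorem whose error is bounded uniformly over all instantons. In Section \ref{gas} we use the zero modes of an instanton on a K3 surface or a torus to define its constituents, and show that \emph{the constituents of a random instanton are independent and uniformly distributed} (Theorem \ref{ideal}). This is an exact statement for each rank and charge.

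Two consequences follow in Sections \ref{deviations} and \ref{small}. The first is that \emph{the fraction of instantons whose normalised curvature density is close to a measure $\mu$ is $\exp(-rk\Ent(\mu))$ to leading exponential order} (Theorem \ref{ldp}). The second is that \emph{a typical instanton carries its charge where the curvature has size comparable to $\sqrt k$} (Theorem \ref{melt}). Thus the well separated small instantons of gluing theory are atypical. In Section \ref{surfaces} we leave the hyperk\"ahler case and show that \emph{random instantons equidistribute on every projective surface with globally generated canonical bundle} (Theorem \ref{equi}). Section \ref{spectral} returns to spectral data.

The cancellation behind Theorem \ref{ideal} is known in physics as the Ward identity which makes gluino correlation functions independent of position \cite{NSVZ,HKLM,AP}; see \cite{Jo} for its form on K\"ahler surfaces. What we add is that the integrand is a probability density, that the ends of the moduli space contribute nothing, and that this density determines the curvature up to a small error. We know of no earlier limit theorem for the curvature of random instantons. Our measure is always the $L^2$ volume; we do not treat the one-loop measure of pure Yang--Mills theory.

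\paragraph{Notation.}
Throughout, $X$ is a smooth complex projective surface with an arbitrary K\"ahler form $\omega$, scaled so that $\nu=\omega^2/2$ is a probability measure. We call $X$ hyperk\"ahler if it is a flat torus or a Ricci-flat K3 surface. Projectivity is no restriction on such a metric. Indeed, given an integral class of positive square, choose the complex structure whose K\"ahler form is proportional to its self-dual part; the class then has type $(1,1)$.

We fix $r\geq2$. Let $\fg$ be the adjoint bundle of the $SU(r)$ bundle with $c_2=k\geq1$, with the metric $-\tr$. An instanton is an anti-self-dual connection $A$ on this bundle. We put
$$ D=d_A^*\oplus\sqrt2\,d_A^+:\Omega^1(\fg)\to\Omega^0(\fg)\oplus\Omega^+(\fg), \qquad \cH_A=\ker D. $$
By $\cM=\cM_X(r,k)$ we mean the moduli space of instantons for which $D$ is surjective. If $X$ is hyperk\"ahler, these are all the irreducible ones. The $L^2$ metric makes $\cM$ a K\"ahler manifold with tangent spaces $\cH_A$ and real dimension $4n$, where $n=rk-(r^2-1)\chi(\oo_X)/2$. The \emph{curvature density} and the \emph{zero-mode density} of $A$ are the measures
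$$ \rho_A=\frac{|F_A|^2}{8\pi^2}\,\nu, \qquad B_A=\frac14\sum_j|a_j|^2\,\nu, $$
where $(a_j)$ is an orthonormal basis of $\cH_A$. Their masses are $k$ and $n$.

We write $\mu(\phi)=\int\phi\,d\mu$, and $U(x,s)$ for a metric ball. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants $C$ depend only on $X$, its metric and $r$. A subscript $\phi$ allows dependence on $\phi$ as well, but never on $k$ or $A$.


\section{Integration over the Moduli Space} \label{integration}

By the Hitchin--Kobayashi correspondence \cite{DK,LT}, $\cM$ is the moduli space of unobstructed $\omega$-stable bundles with trivial determinant. The walls in the ample cone are rational and locally finite, so for fixed $k$ this stability agrees with slope stability for some ample divisor. Hence $\cM$ is quasi-projective, and it is non-empty for large $k$; see \cite[Section 4.C and Chapter 9]{HL}. We consider only those $k$ for which $\cM$ is non-empty and $n>0$.

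The $L^2$ metric is incomplete, so integration by parts needs justification. The first half of the next proof is a form of the extension theorem of Biswas and Schumacher \cite{BS}.

\begin{prop} \label{stokes}
The volume of $\cM$ is finite. If $V$ is a smooth vector field on $\cM$ such that $|V|$ and $\dv V$ are bounded, then $\int_\cM\dv V=0$.
\end{prop}

\begin{proof}
Each of the finitely many components of $\cM$ has a dense affine open subset with a finite \'etale cover $Y$ such that $X\times Y$ carries a universal bundle. It is enough to work on $Y$, whose $L^2$ K\"ahler form we call $\Omega$. After twisting by an ample line bundle from $X$, the universal bundle is a quotient of a trivial bundle. This gives a morphism from $X\times Y$ to a Grassmannian, and a Hermitian metric $h_0$ on the universal bundle.

For any Hermitian metric $h$, let $F_h^0$ be the trace-free part of its curvature. Let $\Theta(h)$ be the fibre integral over $X$ of $\tr(F_h^0\wedge F_h^0)\wedge\omega$. Now choose $h$ to be conformal to the Hermite--Einstein metric on each fibre, with $\det h=\det h_0$. Then $\Theta(h)=\Omega$ up to a positive constant \cite[Section 4]{BS}, which we absorb into $\Theta$. The Bott--Chern formula gives
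$$ \Omega=\Theta(h_0)+dd^c\psi, $$
where $\psi$ is a positive multiple of the fibrewise Donaldson functional of $h$ relative to $h_0$. Among metrics with the given determinant, this functional vanishes at $h_0$ and is minimised at $h$ \cite{Do}. So $\psi\leq0$.

Choose a smooth projective compactification $\bar Y$ whose boundary is a divisor. Choose also a smooth projective modification $Z$ of $X\times\bar Y$, isomorphic to it over $X\times Y$, on which the map to the Grassmannian is defined. The integrand of $\Theta(h_0)$ is smooth on $Z$. Hence $\Theta(h_0)\leq\Theta_1$ on $Y$, where $\Theta_1$ is the direct image of the cube of a K\"ahler form on $Z$, a closed positive current on $\bar Y$. The local potentials of $\Theta_1+dd^c\psi\geq\Omega$ are plurisubharmonic on $Y$ and bounded above near the boundary. So this form extends to a closed positive current on $\bar Y$. Non-pluripolar products of closed positive $(1,1)$-currents on a compact K\"ahler manifold have finite mass \cite[Proposition 1.6]{BEGZ}. Thus, for a K\"ahler form $\alpha$ on $\bar Y$,
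$$ \int_Y\Omega^{2n}<\infty, \qquad \int_Y\alpha\wedge\Omega^{2n-1}<\infty. $$

Let $v=\log\|s\|^2$, where $s$ defines the boundary divisor. On $Y$ the form $dd^cv$ is bounded below by a multiple of $-\alpha$. Take a smooth convex function $g$ which vanishes on $(-\infty,-2]$, has bounded derivative, and satisfies $g''\geq1$ on $[-1,0]$. Then $g(v+j)$ has compact support in $Y$, so $\int dd^cg(v+j)\wedge\Omega^{2n-1}=0$. Expanding, we find that the integral of $|dv|^2$ over $\{-1\leq v+j\leq0\}$ is bounded independently of $j$. The volume of this set tends to zero as $j\to\infty$.

Put $\chi_j=\chi(v+j)$, where $\chi$ increases from $0$ to $1$ on $[-1,0]$. By the Cauchy--Schwarz inequality $\int|d\chi_j|\to0$. Hence $\int\chi_j\dv V=-\int d\chi_j(V)\to0$.
\end{proof}

\begin{dfn}
A \emph{random instanton} is a point of $\cM$ distributed according to the normalised $L^2$ volume. We write $\PP$ and $\EE$ for probability and expectation.
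\end{dfn}

A self-dual form $\eta$ acts on 1-forms by the skew endomorphism $q_\eta$ defined by $a\wedge b\wedge\eta=\langle q_\eta a,b\rangle\nu$. We extend this and the inner product complex bilinearly. Then
\begin{equation} \label{clifford}
q_\eta q_{\eta'}+q_{\eta'}q_\eta=-(\eta\wedge\eta')/\nu,
\end{equation}
so $W=\Lambda^0\oplus\Lambda^+$ acts on $\Lambda^1$ as a bundle of quaternion algebras. For a complex self-dual form $\eta$ and a $(0,1)$-form $\gamma$, define forms on $\cM$ by
$$ \vartheta_\eta(a,b)=-\int_X\tr(a\wedge b)\wedge\eta=\langle q_\eta a,b\rangle_{L^2}, \qquad
\beta_\gamma(a)=\int_X\tr(F_A\wedge a)\wedge\gamma, $$
for $a,b\in\cH_A$. The $(1,0)$-vectors of $\cM$ are the $(0,1)$-forms in $\cH_A\otimes\mathbb{C}$. So $\beta_\gamma$ has type $(0,1)$, and $\vartheta_\eta$ has type $(2,0)$ or $(0,2)$ when $\eta$ does. Both forms are bounded, with $|\beta_\gamma|\leq C\sqrt k\,\|\gamma\|_\infty$. The following is a standard property of Donaldson's $\mu$-map, whose proof we recall.

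\begin{lem} \label{forms}
If $\sigma$ is a holomorphic 2-form, then $d\vartheta_\sigma=0$. For every $(0,1)$-form $\gamma$ we have $\db\beta_\gamma=\vartheta_{\db\gamma}$.
\end{lem}

\begin{proof}
The formula for $\vartheta_\sigma$ defines a constant form on the affine space of connections. By Stokes' theorem $\vartheta_\sigma(d_Au,b)=0$ if $d_A^+b=0$. So its restriction to the space of instantons is the pull-back of our form, which is therefore closed.

On the affine space, the exterior derivative of $\beta_\gamma$ is
$$ (a,b)\mapsto\int_Xd\tr(a\wedge b)\wedge\gamma=-\int_X\tr(a\wedge b)\wedge d\gamma. $$
Let $a,b$ be the horizontal lifts of two $(0,1)$-vector fields on $\cM$. Differentiating $d_A^*b=0$ along $a$ gives $d_A^*(\partial_ab)=\sum_i[a(v_i),b(v_i)]$, for an orthonormal frame $(v_i)$ of $X$. This vanishes, because $a$ and $b$ are both $(1,0)$-forms on $X$. The Lie bracket of the two lifts is thus horizontal, and the displayed formula computes $d\beta_\gamma(a,b)$ on $\cM$. Only $\db\gamma$ contributes to it.
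\end{proof}


\section{Zero Modes and Curvature} \label{zero}

The estimates of this section hold for every $A\in\cM$, however concentrated or nearly reducible. Since $F_A^+=0$, the Weitzenb\"ock formula reads
$$ H:=DD^*=\nabla_A^*\nabla_A+R \qquad \mbox{on } W\otimes\fg, $$
where $R\in\End W$ depends only on the metric. Let $(u_l)$ be an orthonormal eigenbasis for $H$, with eigenvalues $\lambda_l>0$. Then the $e_l=\lambda_l^{-1/2}D^*u_l$ form an orthonormal basis of $\cH_A^\perp$. By Kato's inequality \cite{HSU}, the kernel of $e^{-tH}$ is bounded by $Ct^{-2}$ for $t\leq1$. Hence
\begin{equation} \label{weyl}
\sum_{\lambda_l\leq\Lambda}|u_l(x)|^2\leq C\Lambda^2 \qquad (x\in X,\ \Lambda\geq1).
\end{equation}

\subsection{Toeplitz operators}

Let $\Pi$ be the orthogonal projection onto $\cH_A$. For a section $q$ of $W\otimes\mathbb{C}$, and in particular for a function, let $T_q=\Pi q\Pi$, acting on $\cH_A\otimes\mathbb{C}$. Note that $\Tr T_\phi=4B_A(\phi)$.

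\begin{lem} \label{toeplitz}
We have $\|(1-\Pi)q\Pi\|_2^2\leq C\sqrt k\,\|q\|_{C^1}^2$, and
$$ \|T_{qq'}-T_qT_{q'}\|_1\leq C\sqrt k\,\|q\|_{C^1}\|q'\|_{C^1}. $$
\end{lem}

\begin{proof}
Assume $\|q\|_{C^1}=1$. The equation $Da=0$ says that $\nabla_Aa\in\End(\Lambda^1)\otimes\fg$ is orthogonal to $W\otimes\fg$. This condition is preserved by multiplication by $W$, so $|D(qa)|\leq C|a|$ for $a\in\cH_A$. Thus $K=Dq\Pi$ has norm at most $C$ and rank at most $4n$.

Put $c_l=\|\Pi q^*e_l\|^2$, so that $\|(1-\Pi)q\Pi\|_2^2=\sum c_l$. Since $\lambda_lc_l=\|K^*u_l\|^2$, we have $(1+\lambda_l)c_l\leq C$ and $\sum\lambda_lc_l\leq Ck$. Using (\ref{weyl}) on dyadic intervals, we get
$$ \sum_lc_l\leq\sum_{\lambda_l\leq\sqrt k}\frac{C}{1+\lambda_l}+\frac1{\sqrt k}\sum_l\lambda_lc_l\leq C\sqrt k. $$
The second claim follows because $T_{qq'}-T_qT_{q'}=\Pi q(1-\Pi)\cdot(1-\Pi)q'\Pi$.
\end{proof}

\subsection{A uniform local index theorem}

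The index theorem compares the total masses of $B_A$ and $r\rho_A$. We need to compare the measures themselves. Fix a small $t_0>0$, depending only on the metric, and for $t\leq t_0$ put
$$ m_t(x)=\min\{1,\ \rho_A(U(x,4\sqrt t))\}. $$

\begin{prop} \label{local}
There are a signed measure $\xi_A$ of total variation at most $C$, and 1-forms $j_t$, such that for all smooth $\phi$
$$ B_A(\phi)-r\rho_A(\phi)=\xi_A(\phi)+\int_0^{t_0}\!\!\int_X\langle d\phi,j_t\rangle\,d\nu\,dt,
\qquad \int_{U(x,\sqrt t)}|j_t|\,d\nu\leq Ct^{-1/2}m_t(x). $$
If $X$ is hyperk\"ahler, there are also functions $\kappa_t$ such that
\begin{equation} \label{second}
B_A(\phi)-r\rho_A(\phi)=\xi_A(\phi)+\int_0^{t_0}\!\!\int_X\kappa_t\,\Delta\phi\,d\nu\,dt,
\qquad |\kappa_t|\leq Ct^{-2}m_t.
\end{equation}
\end{prop}

\begin{proof}
Choose a real even Schwartz function $\psi$ with $\psi(0)=1$ and with Fourier transform supported in $[-1,1]$. Put $f(\lambda)=\psi(\sqrt\lambda)$. The function $f'(s^2)=\psi'(s)/2s$ is again even and Schwartz, with Fourier transform supported in $[-1,1]$. So $f'(tH)$ is a superposition of the wave operators $\cos(s\sqrt H)$ with $|s|\leq\sqrt t$. By finite propagation speed, its kernel at a point depends only on the data within distance $\sqrt t$.

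\emph{The identities.} Consider
$$ S_A(t)=\Tr\big(\phi f(tD^*D)\big)-\Tr\big(\phi f(tH)\big), $$
and let $S_0(t)$ be the same expression for the trivial connection on the trivial bundle. As $t\to0$, each trace has an expansion whose coefficients are the heat coefficients multiplied by constants depending only on $f$. The constant for the term $t^0$ is $f(0)=1$. Since $D$ is a twisted Dirac operator, the local index theorem \cite{BGV} gives
$$ \lim_{t\to0}\big(S_A(t)-S_0(t)\big)=4r\rho_A(\phi). $$
At the other end,
$$ S_A(t_0)=4B_A(\phi)+\sum_lf(t_0\lambda_l)\int_X\phi\,(|e_l|^2-|u_l|^2)\,d\nu. $$
By (\ref{weyl}), the last sum is the integral of $\phi$ against a measure of total variation at most $C$. The same is true of $S_0(t_0)$, and these two terms make up $\xi_A$. In between,
$$ S_A'(t)=\Tr\big([D,\phi]D^*f'(tH)\big)=\int_X\langle d\phi,j_t^A\rangle\,d\nu, $$
where $j_t^A$ is a fixed contraction of the first covariant derivative of the kernel of $f'(tH)$ on the diagonal. This gives the first identity, with $j_t=(j_t^A-j_t^0)/4$.

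Write $D=\sum c_i\nabla_i$ in an orthonormal frame, so that $[D,\phi]D^*=-\sum(\partial_i\phi)c_ic_j^*\nabla_j$ and $\tr_W(c_ic_j^*)=4\delta_{ij}$. If $X$ is hyperk\"ahler, then $W$ has a parallel frame and $R=0$, so $f'(tH)$ acts trivially on the factor $W$. Put $\kappa_t^A=\sum f'(t\lambda_l)|u_l|^2$. Taking the trace over $W$ first, we find
$$ S_A'(t)=-\frac12\int_X\langle d\phi,d\kappa_t^A\rangle\,d\nu. $$
This gives the second identity, with $\Delta=d^*d$ and $\kappa_t=-(\kappa_t^A-\kappa_t^0)/8$.

\emph{Balls of arbitrary energy.} By (\ref{weyl}) we have $|\kappa_t^A|\leq Ct^{-2}$. Also $|j_t^A|\leq C\sum|f'(t\lambda_l)|\,|u_l|\,|\nabla_Au_l|$. Testing $Hu_l=\lambda_lu_l$ against $u_l$ times the square of a cut-off gives
$$ \int_{U(x,\sqrt t)}|\nabla_Au_l|^2\leq C(\lambda_l+t^{-1})\int_{U(x,2\sqrt t)}|u_l|^2. $$
With (\ref{weyl}), this yields $\int_{U(x,\sqrt t)}|j_t^A|\leq Ct^{-1/2}$. The same bounds hold for the trivial connection. So both estimates hold whenever $m_t(x)$ exceeds a fixed positive constant.

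\emph{Balls of small energy.} Suppose now that $m=m_t(x)$ is small, and rescale the metric so that $t=1$. By Uhlenbeck's theorem and elliptic regularity \cite[Sections 2.3 and 4.4]{DK}, there is a gauge on $U(x,3)$ in which $A=d+a$ with $\|a\|_{C^p}\leq C_p\sqrt m$ for every $p$. Cut off $a$ outside $U(x,5/2)$ and place the ball in a fixed torus. Extend the metric, the connection on $W$ and the term $R$ with uniform $C^\infty$ bounds. We obtain an operator $H_a=\nabla_a^*\nabla_a+R$ on the torus. By finite propagation speed, it gives the same $\kappa_1^A$ and $j_1^A$ on $U(x,1)$.

For large $p$, the values of these kernels are $C^2$ functions of $a\in C^p$ near $0$, with uniform bounds. To see this, write
$$ f'(H_a)=(H_a+c)^{-N}g(H_a)(H_a+c)^{-N} $$
with $c$ and $N$ large and $g$ a Schwartz function. The operator $(H_a+c)^{-N}$ depends smoothly on $a$ as a map $L^2\to C^1$, by elliptic regularity. The operator $g(H_a)$ depends smoothly on $a$ in operator norm, by the Helffer--Sj\"ostrand formula \cite{DS}.

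Both $\kappa_1^A$ and $j_1^A$ are unchanged when $a$ is conjugated by a constant element of $SU(r)$. The average of these conjugates is zero, so the terms linear in $a$ vanish. Hence $\kappa_1$ and $j_1$ are $O(\|a\|_{C^p}^2)=O(m)$ on $U(x,1)$. Scaling back completes the proof.
\end{proof}

By Fubini's theorem, $\int m_t\,d\nu\leq C\min\{1,kt^2\}$. Therefore
$$ \int_X|j_t|\,d\nu\leq Ct^{-1/2}\min\{k,t^{-2}\}, \qquad \int_X|\kappa_t|\,d\nu\leq C\min\{k,t^{-2}\}. $$
Integrating in $t$, we obtain:

\begin{cor} \label{compare}
Every $A\in\cM$ satisfies $|B_A(\phi)-r\rho_A(\phi)|\leq Ck^{3/4}\|\phi\|_{C^1}$. If $X$ is hyperk\"ahler, then also $|B_A(\phi)-r\rho_A(\phi)|\leq C\sqrt k\,\|\phi\|_{C^2}$.
\end{cor}


\section{The Constituents of an Instanton} \label{gas}

In this section and the next two, $X$ is hyperk\"ahler, with holomorphic 2-form $\sigma=\omega_J+i\omega_K$. The parallel sections of $W$ preserve $\cH_A$ and make it a quaternionic Hermitian space of dimension $n$.

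Call a real operator on $\cH_A$ \emph{Hermitian} if it is symmetric and commutes with the quaternions. The Moore determinant of such an operator $T$ is defined by
$$ \big(\vartheta_{\bar\sigma}(T\cdot,\cdot)\big)^n=\hdet(T)\,\vartheta_{\bar\sigma}^n. $$
It is a homogeneous polynomial of degree $n$ in $T$. Splitting $\cH_A$ into quaternionic eigenlines shows that it is the product of the $n$ corresponding eigenvalues. In particular $\hdet T=(\det T)^{1/4}$ if $T\geq0$.

For $x\in X$, define a non-negative Hermitian operator $E_x$ by $\langle E_xa,b\rangle_{L^2}=\langle a(x),b(x)\rangle$. Then $T_\phi=\int\phi(x)E_x\,d\nu(x)$. Let $p_A(x_1,\dots,x_n)$ be the value at $(E_{x_1},\dots,E_{x_n})$ of the symmetric multilinear form associated with $\hdet$. Thus, for real $\phi$,
\begin{equation} \label{generating}
\int_{X^n}\phi(x_1)\cdots\phi(x_n)\,p_A\,d\nu^n=\hdet T_\phi.
\end{equation}

\begin{lem} \label{density}
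The function $p_A$ is a probability density on $X^n$. If $(x_1,\dots,x_n)$ has this density, then the mean of the measure $\sum\delta_{x_i}$ is $B_A$.
\end{lem}

\begin{proof}
Every non-negative Hermitian operator is a sum of such operators of quaternionic rank one. So it suffices to check that the multilinear form is non-negative on rank one operators $T_1,\dots,T_n\geq0$. The 2-forms $\vartheta_{\bar\sigma}(T_i\cdot,\cdot)$ have square zero, so the value in question is $\hdet(\sum T_i)/n!\geq0$. The total mass is given by (\ref{generating}) with $\phi=1$. The mean is given by its derivative at $\phi=1$.
\end{proof}

\begin{dfn}
The \emph{constituents} of $A$ are the random points $x_1,\dots,x_n$ with joint density $p_A$.
\end{dfn}

This is a quaternion determinantal, or Pfaffian, point process; see \cite{Ka} for the general theory. By Lemma \ref{density} and Corollary \ref{compare}, giving each constituent the charge $1/r$ reproduces the curvature density on average, with an error of order $\sqrt k$. For a fixed instanton the constituents are correlated. Averaging over $\cM$ removes the correlations completely:

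\begin{thm} \label{ideal}
Let $X$ be a Ricci-flat K3 surface or a flat 4-torus. The constituents of a random $SU(r)$ instanton are $n$ independent points with law $\nu$. Equivalently, for every smooth real function $\phi$,
\begin{equation} \label{exact}
\EE\,\hdet T_\phi=\nu(\phi)^n.
\end{equation}
\end{thm}

\begin{proof}
Put $c=\nu(\phi)$. The harmonic $(0,2)$-forms on $X$ are the multiples of $\bar\sigma$, which has constant norm. So $(\phi-c)\bar\sigma=\db\gamma$ for some $(0,1)$-form $\gamma$. By Lemma \ref{forms},
$$ \vartheta_{\phi\bar\sigma}=c\,\vartheta_{\bar\sigma}+\db\beta_\gamma, $$
and in particular $\vartheta_{\phi\bar\sigma}$ is $\db$-closed. Since $q_{\bar\sigma}$ commutes with $\Pi$, we also have $\vartheta_{\phi\bar\sigma}=\vartheta_{\bar\sigma}(T_\phi\cdot,\cdot)$. The form
$$ \Xi=\beta_\gamma\wedge\vartheta_\sigma^n\wedge\sum_{j=0}^{n-1}\vartheta_{\phi\bar\sigma}^{\,j}\wedge(c\,\vartheta_{\bar\sigma})^{n-1-j} $$
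has type $(2n,2n-1)$, so
$$ d\Xi=\db\Xi=(\hdet T_\phi-c^n)\,\vartheta_\sigma^n\wedge\vartheta_{\bar\sigma}^n. $$
Here $\vartheta_\sigma^n\wedge\vartheta_{\bar\sigma}^n$ is a non-zero constant multiple of the $L^2$ volume form. Both $\Xi$ and $d\Xi$ are bounded on $\cM$. Applying Proposition \ref{stokes} to the vector field dual to $\Xi$ proves (\ref{exact}).

The products $\phi(x_1)\cdots\phi(x_n)$ span a dense subspace of the symmetric continuous functions on $X^n$. So (\ref{generating}) and (\ref{exact}) show that the symmetric measure $\EE(p_A\,\nu^n)$ equals $\nu^n$.
\end{proof}

\begin{rem}
Differentiating (\ref{generating}) twice shows that, for fixed $A$, the variance of $\sum\phi(x_i)$ is $\frac14\|(1-\Pi)\phi\Pi\|_2^2$. By Lemma \ref{toeplitz} this is $O_\phi(\sqrt k)$, whereas the total variance has order $k$ for non-constant $\phi$. So almost all of the fluctuation comes from the choice of the instanton, and very little from the sampling of its constituents.
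\end{rem}


\section{Large Deviations} \label{deviations}

To pass from the constituents to the curvature we use an estimate of Szeg\H{o} type.

\begin{lem} \label{szego}
For every $A\in\cM$ and every smooth real $\phi$,
$$ |\log\hdet T_{e^\phi}-B_A(\phi)|\leq C\sqrt k\,e^{2\|\phi\|_\infty}\|\phi\|_{C^1}^2. $$
\end{lem}

\begin{proof}
The derivative in $s\in[0,1]$ of $\log\hdet T_{e^{s\phi}}-sB_A(\phi)$ is
$$ \tfrac14\Tr\big(T_{e^{s\phi}}^{-1}\,(T_{e^{s\phi}\phi}-T_{e^{s\phi}}T_\phi)\big). $$
The first factor has norm at most $e^{\|\phi\|_\infty}$. The second is unchanged if $e^{s\phi}$ is replaced by $e^{s\phi}-1$, whose $C^1$ norm is at most $Ce^{\|\phi\|_\infty}\|\phi\|_{C^1}$. Now apply Lemma \ref{toeplitz}.
\end{proof}

For a probability measure $\mu$ on $X$, let $\Ent(\mu)=\int\log(d\mu/d\nu)\,d\mu$ if $\mu$ is absolutely continuous, and $\Ent(\mu)=\infty$ otherwise. We give the space of probability measures the weak topology.

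\begin{thm} \label{ldp}
Let $A$ be a random $SU(r)$ instanton of charge $k$ on a Ricci-flat K3 surface or a flat 4-torus, and let $\phi$ be a smooth real function. As $k\to\infty$:
\begin{enumerate}
\item $\log\EE\,e^{r\rho_A(\phi)}=rk\log\nu(e^\phi)+O_\phi(\sqrt k)$.
\item The measures $\rho_A/k$ satisfy a large deviation principle with speed $k$ and rate $r\Ent$. That is, for every open set $G$ and every closed set $\Gamma$,
$$ \liminf\frac1k\log\PP(\rho_A/k\in G)\geq-r\inf_G\Ent, $$
$$ \limsup\frac1k\log\PP(\rho_A/k\in\Gamma)\leq-r\inf_\Gamma\Ent. $$
\item If $\nu(\phi)=0$, then $B_A(\phi)/\sqrt n$ converges in law to a centred Gaussian of variance $\nu(\phi^2)$.
\end{enumerate}
The first two statements also hold for every metric conformal to the given one, with its own $L^2$ measure on $\cM$ and its own normalised volume in place of $\nu$.
\end{thm}

\begin{proof}
Theorem \ref{ideal} and Lemma \ref{szego} give
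\begin{equation} \label{laplace}
\big|\log\EE\,e^{B_A(\phi)}-n\log\nu(e^\phi)\big|\leq C\sqrt k\,e^{2\|\phi\|_\infty}\|\phi\|_{C^1}^2.
\end{equation}
Since $n=rk+O(1)$, the first statement follows from Corollary \ref{compare}. It implies that
$$ \frac1k\log\EE\,e^{\rho_A(\phi)}\longrightarrow r\log\nu(e^{\phi/r}) $$
for smooth $\phi$, and hence for continuous $\phi$ by uniform approximation. The limit is finite and G\^ateaux differentiable, and the space of probability measures is compact. By the G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ}, the large deviation principle holds with the Legendre transform of the limit as its rate. This transform is $r\Ent$.

For the third statement, apply (\ref{laplace}) to $s\phi/\sqrt n$ with $s$ fixed. The error tends to zero and the main term tends to $s^2\nu(\phi^2)/2$.

Finally, multiply the metric by a smooth function $w>0$. The space $\cM$ is unchanged, and the new squared length of $a\in\cH_A$ is $Q(a)=\min_u\int w|a+d_Au|^2d\nu$. For $b\in\cH_A$ we have $\langle a,b\rangle=\langle a+d_Au,b\rangle$, so $\langle a,b\rangle^2\leq Q(a)\langle T_{1/w}b,b\rangle$. Hence
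$$ \langle T_{1/w}^{-1}a,a\rangle\leq Q(a)\leq\langle T_wa,a\rangle. $$
By Lemma \ref{szego} and Corollary \ref{compare}, the new volume form of $\cM$ is the old one multiplied by $\exp(r\rho_A(2\log w)+O_w(\sqrt k))$. So the first statement holds with $\nu$ replaced by $w^2\nu/\nu(w^2)$, which is the new normalised volume of $X$. The second follows as before.
\end{proof}

\begin{rem}
Let $\nu(\phi)=0$. The same proof gives, for fixed $s$,
$$ \log\EE\,e^{s\rho_A(\phi)/\sqrt k}=\frac{s^2\nu(\phi^2)}{2r}+O_\phi(|s|)+o(1). $$
So $\rho_A(\phi)$ fluctuates on the scale $\sqrt k$. The error in Corollary \ref{compare} has the same order, and we do not obtain a central limit theorem for $\rho_A$ itself.
\end{rem}


\section{Absence of Small Instantons} \label{small}

Theorem \ref{ldp} leaves open the possibility that a typical instanton consists of $k$ evenly spread lumps, each much smaller than the mean spacing $\ell=k^{-1/4}$. We now exclude this. The idea is that a small lump holds $r\geq2$ constituents, whereas independent points rarely come close together.

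For a Borel set $U$, let $Z$ be the number of constituents in $U$, and put $y=n\nu(U)$. By Theorem \ref{ideal}, $Z$ is binomial with mean $y$. By Lemma \ref{density}, $B_A(U)$ is its conditional expectation given $A$. So Jensen's inequality gives
\begin{equation} \label{jensen}
\EE\,B_A(U)^2\leq y+y^2, \qquad \PP\big(B_A(U)\geq\tfrac32\big)\leq2\,\EE(Z-1)_+\leq\EE\,Z(Z-1)\leq y^2.
\end{equation}
Let $x$ be a further point with law $\nu$, independent of $A$, and put $N_s=N_s(x)=\rho_A(U(x,s\ell))$.

\begin{lem} \label{moment}
The expectation $\EE\,N_3^2$ stays bounded as $k\to\infty$.
\end{lem}

\begin{proof}
Fix $s\geq4$ and let $k$ be large. Apply (\ref{second}) to a cut-off $\chi$ which equals $1$ on $U(x,s\ell)$, is supported in $U(x,2s\ell)$, and has $|\Delta\chi|\leq C(s\ell)^{-2}$. The times $t\leq\ell^2$ contribute at most $Cs^{-2}N_{3s}$, by Fubini's theorem. The times $t\geq\ell^2$ contribute at most $Cs^2$. Hence
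$$ rN_s\leq B_A(U(x,2s\ell))+Cs^{-2}N_{3s}+Cs^2. $$
Now $N_{3s}(x)$ is at most $C$ times the average of $N_s$ over $U(x,4s\ell)$. So $\EE\,N_{3s}^2\leq C\,\EE\,N_s^2<\infty$, with $C$ independent of $s$. For a fixed large $s$, the middle term can therefore be absorbed after taking $L^2$ norms. The first term is bounded in $L^2$ by (\ref{jensen}).
\end{proof}

\begin{lem} \label{bubble}
Given $K,\delta>0$, there is an $L$ with the following property. Suppose that $k\geq L$, that $N_3(x)\leq K$ and $|\xi_A|(U(x,3\ell))\leq\frac14$, and that $|F_A|>L\sqrt k$ somewhere in $U(x,\ell)$. Then $B_A(U(y,\delta\ell))\geq\frac32$ for some $y\in U(x,2\ell)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(A_i,x_i)$ with $L\to\infty$. Rescale lengths by $1/\ell$. Formula (\ref{second}) keeps its form, with $t_0$ replaced by $t_0/\ell^2$, and the balls $U(x_i,3)$ converge to a Euclidean ball. We apply Uhlenbeck's compactness and removable singularity theorems \cite[Section 4.4]{DK}. After passing to a subsequence and changing gauge, $A_i$ converges smoothly off a finite set to a smooth instanton $A_\infty$. The measures $\rho_{A_i}$ converge to $\rho_{A_\infty}$ plus a positive integer mass at each point of the set. Since the curvature is unbounded on the unit ball, there is such a point $z$ with $|z|\leq1$. Fix $0<b<\frac15$ so that $U(z,5b)$ contains no other.

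We claim that, for $t\leq b^2$, the functions $\kappa_t$ of $A_i$ converge pointwise on $U(z,b)\setminus\{z\}$ to the function $\kappa_t$ of $A_\infty$. Let $u$ be a smooth section with compact support in this punctured ball. For $|s|\leq b$, the waves $\cos(s\sqrt{H_i})u$ are supported in $U(z,2b)$ and have bounded energy. Any weak limit is a finite energy solution of the wave equation of $A_\infty$ away from $z$. A point has zero $H^1$-capacity in dimension four, so the limit is also a solution across $z$. By uniqueness it is $\cos(s\sqrt{H_\infty})u$.

It follows that the kernels of $f'(tH_i)$ converge as distributions on the square of the punctured ball. By (\ref{weyl}), the kernels of $H_i^pf'(tH_i)$ are uniformly bounded for each $p$. Elliptic estimates in both variables then make the convergence locally uniform, which proves the claim.

For $\epsilon<\min\{b,\delta\}$, let $\chi$ be a cut-off which equals $1$ on $U(z,\epsilon/2)$, is supported in $U(z,\epsilon)$, and has $\int|\Delta\chi|\leq C\epsilon^2$. In (\ref{second}), the times $t\geq b^2$ contribute at most $Cb^{-2}\epsilon^2$. For $t\leq b^2$, the bound $|\kappa_t|\leq Ct^{-2}m_t$ and smooth convergence away from $z$ show that $\kappa_t$ is bounded on the support of $\Delta\chi$, uniformly in $i$ and $t$. So we may pass to the limit under the integral. Since $A_\infty$ is smooth, the local small energy estimate in Proposition \ref{local} shows that its $\kappa_t$ is bounded on all of $U(z,b)$, uniformly in $t\leq b^2$. We conclude that
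$$ \liminf_iB_{A_i}(\chi)\geq r-\tfrac14-c\,\epsilon^2, $$
where $c$ depends on $A_\infty$ and $b$ but not on $\epsilon$. As $r\geq2$, this exceeds $\frac32$ for small $\epsilon$, a contradiction.
\end{proof}

\begin{thm} \label{melt}
For a random $SU(r)$ instanton on a Ricci-flat K3 surface or a flat 4-torus,
$$ \lim_{L\to\infty}\ \liminf_{k\to\infty}\ \frac1k\,\EE\,\rho_A\big(\{L^{-1}\sqrt k\leq|F_A|\leq L\sqrt k\}\big)=1. $$
\end{thm}

\begin{proof}
The set where $|F_A|<L^{-1}\sqrt k$ has charge at most $k/8\pi^2L^2$. Let $\mathcal{E}$ be the event that $|F_A|>L\sqrt k$ somewhere in $U(x,\ell)$. By Fubini's theorem and Lemma \ref{moment},
$$ \frac1k\,\EE\,\rho_A\big(\{|F_A|>L\sqrt k\}\big)\leq C\,\EE(N_1\mathbf{1}_{\mathcal{E}})\leq C\,\PP(\mathcal{E})^{1/2}. $$
Fix $K$ and $\delta<1$, and take $L$ at least as large as in Lemma \ref{bubble}. Averaging over $x$, Markov's inequality gives $\PP(N_3>K)\leq C/K$ and $\PP(|\xi_A|(U(x,3\ell))>\frac14)\leq C/k$. Every ball $U(y,\delta\ell)$ with $y\in U(x,2\ell)$ lies in one of $C\delta^{-4}$ balls of radius $2\delta\ell$, chosen independently of $A$. By (\ref{jensen}), each of these has $B_A$-measure at least $\frac32$ with probability at most $C\delta^8$. So
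$$ \limsup_{k\to\infty}\PP(\mathcal{E})\leq C/K+C\delta^4, $$
which can be made arbitrarily small.
\end{proof}


\section{Equidistribution on Algebraic Surfaces} \label{surfaces}

We return to a projective surface with an arbitrary K\"ahler metric. The spaces $\cH_A$ are no longer quaternionic, but Lemma \ref{toeplitz} says that the operators $T_q$ nearly satisfy the quaternion relations. Assume that $p_g(X)>0$, and let $X^\circ$ be the complement of the base locus of $|K_X|$.

\begin{lem} \label{field}
Let $\phi$ be a smooth real function with compact support in $X^\circ$ and with $\nu(\phi)=0$. There is a smooth vector field $V$ on $\cM$ such that
$$ |V|\leq C_\phi\sqrt k, \qquad |\dv V+r\rho_A(\phi)|\leq C_\phi k^{3/4}. $$
\end{lem}

\begin{proof}
Since $X^\circ$ is connected, $\phi\nu$ is the exterior derivative of a real 3-form with compact support in $X^\circ$. This is the real part of a $(2,1)$-form. By a partition of unity, we can write the latter as $\sum\sigma_i\wedge\gamma_i$, with $\sigma_i\in H^0(K_X)$ and smooth $(0,1)$-forms $\gamma_i$. Thus
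$$ \phi\nu={\rm Re}\sum_i\sigma_i\wedge\db\gamma_i. $$
Consider one term, and put $\tau=\db\gamma$ and $g=(\sigma\wedge\tau)/\nu$. Abbreviate $T_{q_\eta}$ to $T_\eta$. Define the complex vector field $V'=T_\sigma\beta_\gamma^\sharp$, where $\sharp$ denotes the metric dual. Then $|V'|\leq C_\phi\sqrt k$.

By Lemma \ref{forms}, $\vartheta_\sigma$ is holomorphic, and so it is coclosed by the K\"ahler identities. In an orthonormal basis $(a_j)$ of $\cH_A$ we therefore have
$$ \dv V'=\sum_j\vartheta_\sigma(\nabla_{a_j}\beta_\gamma^\sharp,a_j)
=\frac12\sum_{j,l}d\beta_\gamma(a_j,a_l)\,\vartheta_\sigma(a_l,a_j). $$
As $\vartheta_\sigma$ has type $(2,0)$, only $\db\beta_\gamma=\vartheta_\tau$ contributes. Hence
$$ \dv V'=\tfrac14\Tr(T_\sigma T_\tau+T_\tau T_\sigma)=-B_A(g)+O_\phi(\sqrt k), $$
by Lemma \ref{toeplitz} and (\ref{clifford}). Sum over $i$, take real parts and apply Corollary \ref{compare}.
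\end{proof}

\begin{thm} \label{equi}
Let $X$ be a projective surface with $p_g>0$, with any K\"ahler metric. Let $\phi$ be a smooth real function of mean zero whose support avoids the base locus of $|K_X|$. Then a random $SU(r)$ instanton of charge $k$ satisfies
$$ \PP\big(|\rho_A(\phi)|\geq\epsilon k\big)\leq2\exp(-\epsilon^2k/C_\phi) \qquad\mbox{for all }\ \epsilon\geq C_\phi k^{-1/4}. $$
In particular, if $K_X$ is globally generated, the probability that $\rho_A/k$ lies outside a given weak neighbourhood of $\nu$ decays exponentially in $k$.
\end{thm}

\begin{proof}
We use the argument of Stein's method for concentration, as in \cite{Ch}. Put $\Phi(A)=\rho_A(\phi)=\frac1{8\pi^2}\int\phi\tr(F_A\wedge F_A)$. By the Bianchi identity,
$$ d\Phi(a)=-\frac1{4\pi^2}\int_Xd\phi\wedge\tr(a\wedge F_A), $$
so $|d\Phi|\leq C_\phi\sqrt k$. Apply Proposition \ref{stokes} to $e^{s\Phi}V$, with $V$ as in Lemma \ref{field}:
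$$ \EE\big[e^{s\Phi}(\dv V+s\,d\Phi(V))\big]=0. $$
So $M(s)=\EE\,e^{s\Phi}$ satisfies $|M'(s)|\leq C_\phi(k^{3/4}+|s|k)M(s)$, and
$$ \log M(s)\leq C_\phi(|s|k^{3/4}+s^2k). $$
For $\epsilon\geq2C_\phi k^{-1/4}$, Markov's inequality with $s=\pm\epsilon/4C_\phi$ gives the bound, after enlarging the constant. If $K_X$ is globally generated, the bound applies to $\phi-\nu(\phi)$ for every smooth $\phi$. This gives the last statement.
\end{proof}

\begin{rem}
The canonical bundle is globally generated for every smooth surface of degree at least four in $\mathbb{P}^3$. By the canonical bundle formula, the same holds for every relatively minimal elliptic surface with a section and $\chi(\oo_X)\geq2$. We expect the large deviation principle of Theorem \ref{ldp} to hold on all K\"ahler surfaces. We have not proved this, and the argument above says nothing when $p_g=0$.
\end{rem}


\section{Random Spectral Data} \label{spectral}

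Finally, let $X$ be an elliptic K3 surface with irreducible fibres, section $s_0$ and fibre class $f_0$, and let $k\geq2r$. The general member of $|rs_0+kf_0|$ is a smooth connected curve of genus $rk-r^2+1=n$, and the linear system has dimension $n$. Give $X$ a Ricci-flat metric whose class is suitable, that is, close enough to the ray of $f_0$ for the given $r$ and $k$. The measure $\nu$ does not depend on this choice.

Write $\Pic^e$ for the relative Picard variety of degree $e$ over the smooth members of the linear system. The relative Fourier--Mukai transform identifies the instantons whose spectral curve is smooth with $\Pic^e$, for one value of $e$, and it preserves the holomorphic symplectic forms \cite{FMW}, \cite[Sections 5 and 7]{JM}. These instantons have full measure, because $\cM$ is irreducible \cite{KLS}.

For a smooth curve $S\subset X$, let $\mu_S=\frac i2\sum\alpha_j\wedge\bar\alpha_j$ be its canonical measure, where $(\alpha_j)$ is an orthonormal basis of $H^0(K_S)$. We regard it as a measure of mass $n$ on $X$. The next result rests on the classical birational symplectic map between $\Pic^n$ and the $n$-th symmetric product of $X$; see \cite{Mu,GNR}.

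\begin{thm} \label{curve}
The spectral curve $S$ of a random instanton has the law of the unique curve in $|rs_0+kf_0|$ through $n$ independent points with law $\nu$. Given $S$, the spectral line bundle is uniformly distributed on $\Pic^e(S)$. Moreover $\EE\,e^{\mu_S(\phi)}\leq\nu(e^\phi)^n$ for every continuous $\phi$, and $\mu_S/n$ converges to $\nu$ in probability as $k\to\infty$.
\end{thm}

\begin{proof}
The form $\sigma$ identifies the normal bundle of $S$ with $K_S$. So a tangent space of $\Pic^e$ is an extension of $H^0(K_S)$ by $H^1(\oo_S)$. Mukai's symplectic form vanishes on the subspace and pairs it with the quotient by Serre duality. Its top power is therefore a constant multiple of the canonical trivialisation of the determinant. This description involves neither $e$ nor the line bundle. Hence the associated volume is translation invariant along the fibres, and its image on the linear system does not depend on $e$. On $\cM$, this volume is a constant multiple of the $L^2$ volume.

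Now consider the space of tuples $(S,x_1,\dots,x_n)$ with $x_i\in S$. It maps birationally to $X^n$, and with degree $n!$ to $\Pic^n$. Its tangent space is an extension of $H^0(K_S)$ by $\bigoplus T_{x_i}S$. Let ${\rm ev}:H^0(K_S)\to\bigoplus K_{S,x_i}$ be the evaluation map. The differential of the map to $X^n$ is the identity on the subspace and ${\rm ev}$ on the quotient. The differential of the map to $\Pic^n$ is the transpose of ${\rm ev}$ on the subspace and the identity on the quotient. So the two volume forms have proportional pull-backs, which proves the first two statements.

The same computation shows that, given $S$, the points have law proportional to $|\det\alpha_j(x_i)|^2$. Under this law the mean of $\sum\delta_{x_i}$ is $\mu_S$. Jensen's inequality gives the exponential bound, and Markov's inequality applied to it gives the convergence.
\end{proof}


\begin{thebibliography}{99}

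\bibitem{AP} M. Anber, E. Poppitz, Higher-order gaugino condensates on a twisted $\mathbb{T}^4$, JHEP {\bf 02} (2025), 114.

\bibitem{BFST} A. Belavin, V. Fateev, A. Schwarz, Yu. Tyupkin, Quantum fluctuations of multi-instanton solutions, Phys. Lett. B {\bf 83} (1979), 317--320.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, {\em Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BS} I. Biswas, G. Schumacher, The Weil--Petersson current for moduli of vector bundles and applications to orbifolds, arXiv:1509.00304.

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. {\bf 205} (2010), 199--262.

\bibitem{Ch} S. Chatterjee, Stein's method for concentration inequalities, Probab. Theory Related Fields {\bf 138} (2007), 305--321.

\bibitem{DZ} A. Dembo, O. Zeitouni, {\em Large deviations techniques and applications}, 2nd ed., Springer, 1998.

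\bibitem{DS} M. Dimassi, J. Sj\"ostrand, {\em Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Do} S. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc. {\bf 50} (1985), 1--26.

\bibitem{DK} S. Donaldson, P. Kronheimer, {\em The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{FMW} R. Friedman, J. Morgan, E. Witten, Vector bundles over elliptic fibrations, J. Algebraic Geom. {\bf 8} (1999), 279--401.

\bibitem{GA} A. Gonz\'alez-Arroyo, On the fractional instanton liquid picture of the Yang--Mills vacuum and confinement, arXiv:2302.12356.

\bibitem{GNR} A. Gorsky, N. Nekrasov, V. Rubtsov, Hilbert schemes, separated variables, and D-branes, Commun. Math. Phys. {\bf 222} (2001), 299--318.

\bibitem{HU} Y. Hayashi, M. \"Unsal, Fractional $\theta$-dependence from the sum over all instanton sectors, arXiv:2611.03467.

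\bibitem{HSU} H. Hess, R. Schrader, D. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds, J. Differential Geom. {\bf 15} (1980), 27--37.

\bibitem{HKLM} T. Hollowood, V. Khoze, W. Lee, M. Mattis, Breakdown of cluster decomposition in instanton calculations of the gluino condensate, arXiv:hep-th/9904116.

\bibitem{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{JM} M. Jardim, A. Maciocia, A Fourier--Mukai approach to spectral data for instantons, J. Reine Angew. Math. {\bf 563} (2003), 221--235.

\bibitem{Jo} A. Johansen, Twisting of $N=1$ SUSY gauge theories and heterotic topological theories, arXiv:hep-th/9403017.

\bibitem{KLS} D. Kaledin, M. Lehn, C. Sorger, Singular symplectic moduli spaces, Invent. Math. {\bf 164} (2006), 591--614.

\bibitem{Ka} V. Kargin, On Pfaffian random point fields, arXiv:1210.6603.

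\bibitem{KvB} T. Kraan, P. van Baal, Monopole constituents inside $SU(n)$ calorons, Phys. Lett. B {\bf 435} (1998), 389--395.

\bibitem{LT} M. L\"ubke, A. Teleman, {\em The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem{Ma} N. Manton, Statistical mechanics of vortices, Nucl. Phys. B {\bf 400} (1993), 624--632.

\bibitem{Mu} S. Mukai, Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, Invent. Math. {\bf 77} (1984), 101--116.

\bibitem{NSVZ} V. Novikov, M. Shifman, A. Vainshtein, V. Zakharov, Instanton effects in supersymmetric theories, Nucl. Phys. B {\bf 229} (1983), 407--420.

\end{thebibliography}

\end{document}
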